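\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{A short proof of the quasi-Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the quasi-Harnack inequality of De Silva and Savin, which extends the Krylov-Safonov estimate to functions that behave like supersolutions only above a small scale $r$. The proof needs no radial barrier and no covering lemma. It counts the cubes of a single grid of size $r$ in which the function is touched by a paraboloid.
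\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Krylov and Safonov \cite{KS}, a bounded solution of a uniformly elliptic equation with measurable coefficients loses a definite part of its oscillation in a smaller ball:
$$a^{ij}(x)u_{ij}=0, \quad 0\le u\le 1 \quad \mbox{in $B_1$} \quad \Longrightarrow \quad \osc_{B_{1/2}} u\le 1-\eta,$$
where $\eta>0$ is determined by the dimension and the ellipticity. This is a consequence of the weak Harnack inequality, according to which a nonnegative supersolution that is small at one point is small on most of $B_{1/2}$ (see \cite{CC}).

De Silva and Savin \cite{DS} showed that the equation can be replaced by two conditions at a fixed small scale. Informally, their result is the following.

\smallskip

{\bf Quasi-Harnack inequality.} {\it Suppose that $u\ge 0$ cannot be touched from below, on balls of radius $r$, by a certain family of saddle-shaped polynomials, and that it obeys a weak Harnack inequality on balls of radius $\bar C r$. Then it obeys one in $B_{1/2}$, with constants that do not involve $r$.}

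\smallskip

They applied it to difference equations, homogenization, nonlocal equations and quasi-minimal surfaces. Their proof, the only one we know of, has four stages: a separation estimate for contact points at all distances larger than $r$, a measure estimate in cubes of all sizes, a radial barrier that carries contact points from a cube to its neighbors, and an iterated Calder\'on-Zygmund decomposition.

For viscosity supersolutions, Mooney \cite{M} removed the covering argument by sliding paraboloids tangent to a convex envelope; see also \cite{Se,NT}, and \cite{C,S} for the method of sliding paraboloids. His proof uses the equation at infinitesimal scale, through inf-convolution, Alexandrov's theorem and the area formula. It also needs a radial barrier to keep the contact points away from the boundary.

In this paper we prove the theorems of \cite{DS} by a counting argument. Let $A_a$ be the set where paraboloids of opening $a$ touch $u$ from below. We construct a map into $A_{2a}$ which fixes $A_a$ and is injective up to errors of order $r$. Points that are not within $Cr$ of $A_a$ are therefore sent to cubes of size $r$ that meet $A_{2a}$ but not $A_a$. As the opening is doubled again and again, each cube can play this role only once, so for some bounded opening there are few such points. The map is defined only within a fixed distance of $A_a$, but the connectedness of the ball makes up for this, and takes the place of the barrier.

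Three ideas are borrowed. Lemma \ref{sep} is the single-scale case of the separation estimate \cite[Lemma 3.1]{DS}. We prove it with a different test function, keeping their idea of fitting a saddle between two paraboloids. The paraboloids in Lemma \ref{map} are Mooney's, and \eqref{expand} is a pointwise form of \cite[Lemma 3.2]{M}. Selecting one good step out of many by pigeonhole goes back to De Giorgi \cite{DG}. No result from these works is assumed.

Section 2 contains the definitions and the two theorems, and Section 3 contains their proofs.

\section{Statement of the main results}

We say that $\varphi$ touches $u$ from below at $x_0$ in a set $U$ if $\varphi\le u$ in $U$ and $\varphi(x_0)=u(x_0)$. Fix $\Lambda>0$ and consider the polynomials
$$P_\Lambda(x)=\frac\Lambda2(x\cdot\xi)^2-\frac12|x|^2+b\cdot x+d, \qquad |\xi|=1,\quad |b|,|d|\le 1.$$
The two classes below are those of \cite{DS}. In both, $u\ge 0$ is continuous in $B_1\subset\R^n$.

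\begin{defn}\label{P}
Given $r>0$ and an interval $I$, we write $u\in\mathcal P^I_\Lambda(r)$ if there is no ball $B_r(x_0)\subset B_1$ in which a polynomial $aP_\Lambda(x-x_0)$ with $a\in I$ touches $u$ from below at $x_0$.
\end{defn}

This class grows with $\Lambda$, so we may and do assume $\Lambda\ge1$.

\begin{defn}\label{W}
Given $M,a,\rho>0$, we write $u\in\mathcal W^a_M(\rho)$ if
\begin{equation}\label{dens}
|\{u\le Ma\}\cap B_\rho(x_0)|\ge(1-\delta)|B_\rho|
\end{equation}
at every point $x_0$ with $u(x_0)\le a$ and $B_{2\rho}(x_0)\subset B_1$.
\end{defn}

In \cite{DS}, $\delta$ is a small dimensional constant which is fixed during the proof. We take
$$\delta=1/16$$
in every dimension, and this covers all smaller values as well. Constants that depend only on $n$ and $\Lambda$ are called {\it universal}. The main theorem is \cite[Theorem 2.3]{DS}.

\begin{thm}\label{main}
There are universal constants $c_0,\bar C>0$, and for each $M>0$ constants $a,\eta>0$ depending on $n,\Lambda,M$, with the following property. If $u$ is continuous, $0\le u\le1$ in $B_1$, and
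$$u,\ 1-u\ \in\ \mathcal P^{[\eta,1]}_\Lambda(r)\cap\mathcal W^a_M(\bar Cr)$$
for some $r\le c_0$, then
$$\osc_{B_{1/2}}u\le1-\eta.$$
\end{thm}

It is deduced from the next estimate, which is \cite[Theorem 2.4]{DS} with $C_0M$ in place of $2C_0M$.

\begin{thm}\label{HI}
There are universal constants $c_0,C_0,\bar C>0$ with the following property. If $u\ge0$ is continuous in $B_1$, $u(\bar x)\le1$ at some $\bar x\in B_{1/2}$, and
$$u\ \in\ \mathcal P^{[1,C_0]}_\Lambda(r)\cap\mathcal W^{C_0}_M(\bar Cr)$$
for some $r\le c_0$ and $M>0$, then
$$|\{u\le C_0M\}\cap B_{1/2}|\ge\frac34|B_{1/2}|.$$
\end{thm}

For nonlocal problems, \cite{DS} imposes the two conditions only at global contact points. We prove both theorems under these weaker hypotheses, which we now describe.

A {\it paraboloid of opening $a>0$ and vertex $y$} is a function $P(x)=c-\frac a2|x-y|^2$. We call $P$ {\it admissible} if it is nonnegative somewhere and negative outside $\overline B_{3/4}$, that is, if
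$$P(x)=\frac a2\left(s^2-|x-y|^2\right) \quad \mbox{with} \quad s\ge0,\quad |y|+s\le 3/4.$$
The admissible paraboloids of opening $a$ form a compact family. Their vertices lie in $\overline B_{3/4}$, and $P\le a$, $|\nabla P|\le a$ wherever $P\ge0$.

For $u\ge0$, the {\it contact set} $A_a(u)$ consists of the points at which some admissible paraboloid of opening $a$ touches $u$ from below in $B_1$. It is a compact subset of $\overline B_{3/4}$ on which $u\le a$. Subtracting a multiple of $|x-x_0|^2$ from a paraboloid that touches at $x_0$ shows that
$$A_a(u)\subset A_{a'}(u) \quad \mbox{for $a\le a'$.}$$

\begin{defn}\label{P2}
We write $u\in\widetilde{\mathcal P}^I_\Lambda(r)$ if no function
$$P(x)+\frac{a\Lambda}2\big((x-x_0)\cdot\xi\big)^2\chi_{B_r(x_0)}(x),$$
with $|\xi|=1$ and $P$ admissible of opening $a\in I$, touches $u$ from below at $x_0$ in $B_1$.
\end{defn}

\begin{defn}\label{W2}
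We write $u\in\widetilde{\mathcal W}^a_M(\rho)$ if \eqref{dens} holds at every $x_0\in A_a(u)$.
\end{defn}

The bounds on $P$ and $\nabla P$ give
$$\mathcal P^I_\Lambda(r)\subset\widetilde{\mathcal P}^I_\Lambda(r),\qquad \mathcal W^a_M(\rho)\subset\widetilde{\mathcal W}^a_M(\rho) \qquad \mbox{for $r,\rho\le1/8$.}$$

Definition \ref{P2} is \cite[Definition 2.5]{DS}, where we include the case $s=0$ so that the contact sets are closed. In \cite[Definition 2.6]{DS} the set in \eqref{dens} is $\{u\le P+Ma\}$, with $P$ the touching paraboloid. Since $P\le a$, that class is contained in $\widetilde{\mathcal W}^a_{M+1}(\rho)$. Our theorems thus apply to it with $M+1$ in place of $M$, and $C_0(M+1)\le 2C_0M$ for $M\ge1$.

\section{Proof of Theorems \ref{main} and \ref{HI}}

Throughout this section $u\ge0$ is continuous in $B_1$, and ``touches'' means ``touches from below in $B_1$''. We set
$$\sigma:=\frac1{200},\qquad L:=16\Lambda,\qquad \mbox{and assume}\quad r\le\frac{\sigma}{4L}.$$

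The first lemma is the only place where Definition \ref{P2} is invoked. If two paraboloids with distant vertices touch $u$ at nearby points, their maximum has a sharp crease, and rounding it off produces a forbidden test function.

\begin{lem}\label{sep}
Let $u\in\widetilde{\mathcal P}^{\{2a\}}_\Lambda(r)$. Suppose that two admissible paraboloids $P_1,P_2$, of opening $a$ and vertices $y_1,y_2$, touch $u$ at $x_1\in B_{5/8}$ and at $x_2$ respectively. Then
$$|x_1-x_2|\le r \quad\Longrightarrow\quad |y_1-y_2|<8\Lambda r.$$
\end{lem}

\begin{proof}
Replacing $u$ by $u/a$, we take $a=1$. Let $h:=|y_1-y_2|\le 3/2$, which we may assume is positive. Then $P_2-P_1=h\,t$, where $t$ is an affine function whose gradient $\xi$ is a unit vector. Since $t(x_1)\le0\le t(x_2)$, we have $|t(x_1)|\le r$.

Split $|s|=g(s)+\psi(s)$, where
$$g(s):=\begin{cases}s^2/(4r)&\mbox{if $|s|\le2r$,}\\ |s|-r&\mbox{if $|s|\ge2r$.}\end{cases}$$
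The function $g$ is convex and $C^1$. The function $\psi$ is even, increases strictly from $0$ to $r$ on $[0,2r]$, and equals $r$ afterwards. Define
\begin{align*}
\varphi&:=\max\{P_1,P_2\}-\frac12|x-x_1|^2-\frac h2\,\psi(t)\\
&\phantom{:}=\frac{P_1+P_2}2-\frac12|x-x_1|^2+\frac h2\,g(t).
\end{align*}
Let $m$ be the minimum of $u-\varphi$ over $\overline B_{3/4}$, attained at $x_0$. As $u\ge\max\{P_1,P_2\}$ with equality at $x_1$, the first expression for $\varphi$ gives
$$\frac h2\,\psi(t(x_0))\le m\le\frac h2\,\psi(t(x_1))\le\frac{3r}4<\frac1{128}.$$
It follows that $|t(x_0)|\le r$. Also $\varphi+m<0$ outside $\overline B_{3/4}$, because there $P_1,P_2<0$ and $|x-x_1|>1/8$. Hence $\varphi+m$ touches $u$ at $x_0$.

In the second expression for $\varphi$, replace the convex function $g(t(x))$ by its tangent plane at $x_0$, and add $m$. The result is a paraboloid $P\le\varphi+m$ of opening $2$ with $P(x_0)=u(x_0)\ge0$, so $P$ is admissible. In $B_r(x_0)$ we have $|t|\le2r$, where $g$ is quadratic. Therefore
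$$u\ge\varphi+m\ge P+\frac h{8r}\big((x-x_0)\cdot\xi\big)^2\chi_{B_r(x_0)} \quad\mbox{in $B_1$.}$$
Definition \ref{P2}, with opening $2$, now forces $h/(8r)<\Lambda$.
\end{proof}

Next we construct the map described in the introduction.

\begin{lem}\label{map}
Let $u\in\widetilde{\mathcal P}^{\{4a\}}_\Lambda(r)$, assume that $A:=A_a(u)$ is not empty, and set
$$U:=\{z\in B_{1/2}:\ \dist(z,A)\le\sigma\}.$$
There is a map $X:U\cup A\to A_{2a}(u)$, equal to the identity on $A$, such that for all $z\in U$ and $z'\in U\cup A$,
\begin{equation}\label{inj}
|X(z)-X(z')|\le r\quad\Longrightarrow\quad|z-z'|<Lr.
\end{equation}
\end{lem}

\begin{proof}
The admissible paraboloids of opening $a$ that lie below $u$ in $B_1$ form a nonempty compact family. For each $z\in U\cup A$ choose a member $Q_z$ whose value at $z$ is largest, and call its vertex $v(z)$. The affine function $Q_z-Q_{z'}$ has gradient $a(v(z)-v(z'))$, and it is nonnegative at $z$ and nonpositive at $z'$. Thus
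$$(v(z)-v(z'))\cdot(z-z')\ge0.$$
The paraboloid
$$R_z(x):=Q_z(x)-\frac a2|x-z|^2$$
has opening $2a$ and vertex $y(z)=\frac12(v(z)+z)$, and the last inequality implies
\begin{equation}\label{expand}
|y(z)-y(z')|\ge\frac12|z-z'|.
\end{equation}

If $z\in A$, then $R_z$ is admissible and touches $u$ at $z$, and we put $X(z)=z$. If $z\in U\setminus A$, let $X(z)$ be a point where $u-R_z$ attains its minimum $m$ over $\overline B_{3/4}$. To estimate $m$, pick $w\in A$ with $|w-z|\le\sigma$. The function $Q_w-Q_z$ is nonpositive at $z$ and has slope at most $3a/2$, so
$$(u-Q_z)(w)=(Q_w-Q_z)(w)\le\frac32a\sigma.$$
Together with $u\ge Q_z$, this yields
$$\frac a2|X(z)-z|^2\le m\le(u-R_z)(w)\le\frac32a\sigma+\frac12a\sigma^2<\frac a{128}.$$
In particular $X(z)\in B_{5/8}$. Outside $\overline B_{3/4}$ we have $R_z<-a/32$, hence $R_z+m<0$. So $R_z+m$ touches $u$ at $X(z)$ and is admissible.

In both cases $u$ is touched at $X(z)$ by an admissible paraboloid of opening $2a$ and vertex $y(z)$, and $X(U)\subset B_{5/8}$. Now \eqref{inj} follows from Lemma \ref{sep} and \eqref{expand}.
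\end{proof}

Counting cubes, we find that most of $B_{1/2}$ lies within $Lr$ of a contact point.

\begin{prop}\label{count}
For each $\mu>0$ there is a constant $C(\mu)\ge1$, depending on $n,\Lambda,\mu$, such that if $u\in\widetilde{\mathcal P}^{[1,C(\mu)]}_\Lambda(r)$ and $u(\bar x)\le1$ at some $\bar x\in B_{1/2}$, then
$$\big|\{z\in B_{1/2}:\ \dist(z,A_{C(\mu)}(u))\ge Lr\}\big|\le\mu|B_{1/2}|.$$
\end{prop}

\begin{proof}
Let $a_k:=2^k\cdot8/\sigma^2$, and write $A^k:=A_{a_k}(u)$ and $d_k(z):=\dist(z,A^k)$. We take $C(\mu)=a_{N+1}$, with $N$ chosen below, so that Lemma \ref{map} is available with $a=a_k$ for $0\le k<N$.

The minimum of $u+\frac{a_0}2|x-\bar x|^2$ over $\overline B_{3/4}$ is some $m\le1$, and it is attained within $\sqrt{2/a_0}=\sigma/2$ of $\bar x$. The paraboloid $m-\frac{a_0}2|x-\bar x|^2$ is admissible and touches $u$ at that point. Hence
\begin{equation}\label{start}
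d_k(\bar x)\le\sigma/2\quad\mbox{for all $k\ge0$.}
\end{equation}

Partition $\R^n$ into half-open cubes of diameter $r$, and let $n_k$ be the number of cubes that meet $A^{k+1}$ but not $A^k$. These cubes lie in $B_1$. Since the sets $A^k$ increase, no cube is counted twice, and so
$$\sum_k n_k\le(\sqrt n/r)^n|B_1|.$$

For $k<N$, consider the map $X$ of Lemma \ref{map} with $a=a_k$ on the set
$$D_k:=\{z\in B_{1/2}:\ Lr\le d_k(z)\le\sigma\}.$$
If $z\in D_k$, then \eqref{inj} with $z'\in A^k$ shows that $X(z)$ is at distance more than $r$ from $A^k$. So $X(z)$ lies in one of the $n_k$ cubes. By \eqref{inj} again, two points of $D_k$ that are sent to the same cube are less than $Lr$ apart. Thus $|D_k|\le n_k|B_{Lr}|$, and
$$\sum_{k<N}|D_k|\le(\sqrt n\,L)^n|B_1|^2.$$
The right side is universal. If $N=N(n,\Lambda,\mu)$ is large, some $k<N$ therefore satisfies
\begin{equation}\label{small}
|D_k|<\min\{\mu,(\sigma/4)^n\}\,|B_{1/2}|.
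\end{equation}

We claim that $d_k\le\sigma$ in all of $B_{1/2}$. Otherwise, by \eqref{start} and the intermediate value theorem, $d_k(z_0)=\sigma/2$ at some $z_0\in B_{1/2}$. Since $Lr\le\sigma/4$, we get
$$D_k\supset B_{1/2}\cap B_{\sigma/4}(z_0)\supset z_0+\frac\sigma4\,(B_{1/2}-z_0),$$
which contradicts \eqref{small}.

Consequently $D_k=\{z\in B_{1/2}: d_k(z)\ge Lr\}$. As $A^k\subset A_{C(\mu)}(u)$, the proposition follows from \eqref{small}.
\end{proof}

\begin{rem}
So far we have used only that $u:B_1\to[0,\infty]$ is lower semicontinuous. Proposition \ref{count} therefore applies to closed sets $\Gamma\subset B_1\times[0,\infty)$, as in \cite[Remark 3.6]{DS}, by taking $u(x)=\inf\{s:(x,s)\in\Gamma\}$. Our $C(\mu)$ is exponential in $1/\mu$, while the iterations in \cite{DS,M} give a power of $1/\mu$. The two theorems need only one fixed value of $\mu$.
\end{rem}

It remains to average the condition \eqref{dens}.

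\begin{proof}[Proof of Theorem \ref{HI}]
Let $C_0:=C(1/16)$ and $\bar C:=2nL$. Choose $c_0\le\sigma/(4L)$ so small that
$$(1+2\bar Cc_0)^n\le 17/16.$$
Then $\rho:=\bar Cr\le1/8$, and it is enough to assume $u\in\widetilde{\mathcal P}^{[1,C_0]}_\Lambda(r)\cap\widetilde{\mathcal W}^{C_0}_M(\rho)$. Put
$$F:=\{u>C_0M\}\cap B_{1/2},\qquad G:=\{z\in B_{1/2}:\ \dist(z,A_{C_0}(u))\ge Lr\},$$
so that $|G|\le\frac1{16}|B_{1/2}|$ by Proposition \ref{count}.

Let $s:=\rho-Lr=(1-\frac1{2n})\rho$, and note that $|B_\rho|\le2|B_s|$. If $z\in B_{1/2}\setminus G$, then $B_s(z)\subset B_\rho(x_0)$ for some $x_0\in A_{C_0}(u)$, and \eqref{dens} gives
$$|F\cap B_s(z)|\le\frac1{16}|B_\rho|\le\frac18|B_s|.$$
By Fubini's theorem,
$$|F|=\int_{B_{1/2+s}}\frac{|F\cap B_s(z)|}{|B_s|}\,dz\le\frac18|B_{1/2}|+|G|+|B_{1/2+s}\setminus B_{1/2}|\le\frac14|B_{1/2}|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
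Take $c_0,C_0,\bar C$ from Theorem \ref{HI}, and let
$$a:=\frac1{4(M+1)},\qquad\eta:=\frac a{C_0}.$$
Since $1/\eta\ge C_0$, both $u/\eta$ and $(1-u)/\eta$ belong to $\mathcal P^{[1,C_0]}_\Lambda(r)\cap\mathcal W^{C_0}_M(\bar Cr)$, or to the corresponding larger classes under the weaker hypotheses.

If $\osc_{B_{1/2}}u>1-\eta$, each of these two functions takes a value below $1$ in $B_{1/2}$. As $\eta C_0M<1/4$, Theorem \ref{HI} shows that each of the disjoint sets $\{u<1/4\}$ and $\{u>3/4\}$ fills at least three quarters of $B_{1/2}$. This is impossible.
\end{proof}

\end{document}
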